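# On the Long Time Behavior of Quantum Anharmonic Networks between Heat Baths

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We study finite chains and networks of quantum anharmonic oscillators in which only some sites are coupled to heat baths, modeled by quantum Fokker-Planck operators with different temperatures. For interactions growing at least as fast as the pinning, we prove that there is exactly one steady state and that it attracts all states of finite energy exponentially fast in trace norm. No smallness assumption is made. We also estimate the stationary heat current and identify the classical limit.*

## 1. Introduction

A basic model of heat conduction is a chain of oscillators whose ends are attached to reservoirs at different temperatures. In the quantum Markovian description, the density operator obeys a Lindblad equation

$$\frac{d\rho}{dt}=-\frac i\hbar[H,\rho]+\sum_{b\in B}\mathcal D_b(\rho),$$

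where $\mathcal D_b$ acts only on the boundary site $b$. The first question is whether the chain settles into a unique *non-equilibrium steady state*. There is no formula for this state, and the interior sites feel neither friction nor noise.

For classical anharmonic chains the question was answered by Eckmann, Pillet and Rey-Bellet [EPR] and by Eckmann and Hairer [EH]. Exponential convergence is due to Rey-Bellet and Thomas [RT]; see also [Ca]. Cuneo, Eckmann, Hairer and Rey-Bellet [CEHR] extended the theory to networks. Quantitative results for weakly anharmonic classical chains appear in [Lu].

Much less is known in the quantum case. Harmonic lattices can be solved explicitly, see e.g. [AMTB]. For the quantum Fokker-Planck equation (QFP), steady states have been constructed for subquadratic perturbations of a harmonic potential [AFN], and exponential convergence has been proved for small perturbations [AGG]. In both works every degree of freedom is damped. For anharmonic oscillators in Hamiltonian baths, the Dyson series method is also perturbative [MB]. To our knowledge, the quantum counterpart of the theorem of [EPR, RT] has remained open, even for the Fermi-Pasta-Ulam chain. We prove it here, for essentially the class of networks in [CEHR].

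Our starting point is the idea of Sparber, Carrillo, Dolbeault and Markowich [SCDM]. For a quadratic potential, the Wigner transform turns the Lindblad equation into a classical drift-diffusion equation, which the Lindblad condition makes elliptic. Classical dissipation estimates then apply, once the data are split into positive and negative parts. We move the quadratic structure from the potential to the observable: *for any potential, the generator acts classically on symbols of degree two in the momentum*. We construct a Lyapunov function of this form for the whole network. The ellipticity survives at the bath sites and propagates from there. The splitting is performed on operators.

Several other known ideas enter. The hierarchy of cross terms in the Lyapunov function is in the spirit of hypocoercivity [Vi]. The use of Lyapunov operators for conservativity and for steady states goes back to [CF, FR]. The propagation argument adapts the saturation method of control theory [AS, DN], and the final contraction adapts the proof of Harris' theorem in [HM2].

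Section 2 describes the model. In section 3 we specify the potentials, build the Lyapunov function, and show that solutions exist and become strictly positive. Section 4 contains the convergence theorem and its consequences for heat transport.

## 2. The model: preliminaries

Let $(\mathcal V,\mathcal E)$ be a finite connected graph and $B\subset\mathcal V$ a nonempty set of *bath sites*. Each vertex carries a particle of unit mass with position $x_v\in\mathbb R^d$. Put $n=d|\mathcal V|$ and $\mathcal H=L^2(\mathbb R^n)$. Let $q_v$ and $p_v=-i\hbar\nabla_{x_v}$ be the position and momentum operators, with $\hbar>0$ arbitrary. The Hamiltonian is

$$H=\tfrac12|p|^2+V(q),\qquad V(x)=\sum_{v\in\mathcal V}U_v(x_v)+\sum_{\{u,v\}\in\mathcal E}W_{uv}(x_u-x_v),$$

with smooth potentials and $W_{vu}(y)=W_{uv}(-y)$. Its symbol is $h=\frac12|\xi|^2+V(x)$.

A *state* is a positive operator $\rho$ of trace one. We write $\pi_\psi=|\psi\rangle\langle\psi|$, and $\|\cdot\|_1$ for the trace norm. The Wigner transform

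$$w(x,\xi)=(2\pi)^{-n}\int\rho\left(x+\tfrac\hbar2y,\,x-\tfrac\hbar2y\right)e^{-i\xi\cdot y}\,dy$$

is dual to the Weyl quantization $\mathrm{Op}$. Let $\Theta[V]w$ be the Wigner transform of $\frac i\hbar[V,\rho]$. We attach one QFP operator to each bath site:

$$\partial_tw+\xi\cdot\nabla_xw+\Theta[V]w=\sum_{b\in B}\Big(2\gamma_b\operatorname{div}_{\xi_b}(\xi_bw)+\mathcal K_bw\Big),\tag{2.1}$$

$$\mathcal K_b=D^b_{pp}\Delta_{\xi_b}+D^b_{qq}\Delta_{x_b}+2D^b_{pq}\nabla_{x_b}\cdot\nabla_{\xi_b}.$$

The temperature of bath $b$ is $D^b_{pp}/2\gamma_b$. We impose the strict *Lindblad condition*

$$\gamma_b>0,\qquad D^b_{pp}>0,\qquad D^b_{pp}D^b_{qq}-(D^b_{pq})^2>\hbar^2\gamma_b^2/4.\tag{A1}$$

As in [CEHR], the baths must *control* the graph:

**(A2)** The vertices outside $B$ can be listed as $u_1,\dots,u_m$ so that, with $B_i=B\cup\{u_1,\dots,u_i\}$, each $u_i$ is the only neighbor outside $B_{i-1}$ of some $v_i\in B_{i-1}$.

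This holds for a chain with at least one end in $B$, and for a rectangular lattice with one face in $B$.

By (A1), for each $b$ there are linearly independent $\alpha,\beta\in\mathbb C^2$ with

$$|\alpha|^2=\frac{2D^b_{pp}}{\hbar^2},\qquad|\beta|^2=\frac{2D^b_{qq}}{\hbar^2},\qquad\sum_{r=1,2}\bar\alpha_r\beta_r=-\frac{2D^b_{pq}}{\hbar^2}+\frac{i\gamma_b}\hbar.$$

Let $L_j$ run through the components of $\alpha_rq_b+\beta_rp_b$, for $r=1,2$ and $b\in B$. *The $L_j$ have the same linear span as the components of $q_b,p_b$, $b\in B$.* On $C_c^\infty$ set

$$G=-\frac i\hbar\Big(H+\sum_b\frac{\gamma_b}2(q_b\cdot p_b+p_b\cdot q_b)\Big)-\frac12\sum_jL_j^*L_j.$$

The operator form of (2.1) is

$$\frac{d\rho}{dt}=G\rho+\rho G^*+\sum_jL_j\rho L_j^*.\tag{2.2}$$

The rate of change of a symmetric observable $A$ is the quadratic form

$$\mathcal F_A(\psi)=2\operatorname{Re}\langle G\psi,A\psi\rangle+\sum_j\langle L_j\psi,AL_j\psi\rangle,$$

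and $\mathcal F_1=0$. Its classical counterpart is

$$\mathcal A=\mathcal T+\sum_b\big(\mathcal K_b-2\gamma_b\,\xi_b\cdot\nabla_{\xi_b}\big),\qquad\mathcal T=\xi\cdot\nabla_x-\nabla V\cdot\nabla_\xi.$$

**Lemma 2.1.** *Let $\varphi=\xi\cdot M(x)\xi+2\mu(x)\cdot\xi+g(x)$ have smooth real coefficients, with $M$ symmetric, and let $\psi\in C_c^\infty$.*

1. *$\mathcal F_{\mathrm{Op}(\varphi)}(\psi)=\langle\psi,\mathrm{Op}(\mathcal A\varphi)\psi\rangle$.*
2. *If $\varphi\ge0$, then $\langle\psi,\mathrm{Op}(\varphi)\psi\rangle\ge-\frac{\hbar^2}4\sup\big|\sum\partial_i\partial_jM_{ij}\big|\,\|\psi\|^2$.*

*Proof.* Let $A=\mathrm{Op}(\varphi)$. In one coordinate, let $L=\alpha q+\beta p$ and $Y=\beta\partial_x-\alpha\partial_\xi$. The operator $\frac12(L^*[A,L]+[L^*,A]L)$ has symbol

$$\tfrac{\hbar^2}2Y\bar Y\varphi-\hbar\operatorname{Im}(\bar\alpha\beta)(x\partial_x+\xi\partial_\xi)\varphi.$$

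The term in $G$ proportional to $\gamma_b$ contributes $\gamma_b(x\partial_x-\xi\partial_\xi)\varphi$. Summing gives the bath part of $\mathcal A$. This computation is valid for all symbols, and it also identifies (2.1) with (2.2). The symbol of $\frac i\hbar[H,A]$ is $\mathcal T\varphi$ plus terms with at least three $\xi$-derivatives of $\varphi$, and these vanish.

For claim 2, integration by parts gives

$$\langle\psi,A\psi\rangle=\int\Big(\overline{p\psi}\cdot Mp\psi+2\operatorname{Re}(\bar\psi\,\mu\cdot p\psi)+g|\psi|^2\Big)-\frac{\hbar^2}4\int\sum\partial_i\partial_jM_{ij}\,|\psi|^2.$$

The first integrand is nonnegative, because $\varphi\ge0$ means that $\begin{pmatrix}M&\mu\\\mu^\top&g\end{pmatrix}\ge0$. ∎

Suppose that the closure of $G$ generates a contraction semigroup $S_t$, as will be shown below. Then $\mathcal F_1=0$ gives

$$\|S_t\psi\|^2+\int_0^t\sum_j\|L_jS_s\psi\|^2ds=\|\psi\|^2\tag{2.3}$$

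on $D(G)$. Taking the $L_j$ closed, we see by continuity that $L_jS_s\psi$ is defined for a.e. $s$, and that (2.3) holds, for every $\psi\in\mathcal H$.

**Definition 2.1.** The *mild solution* of (2.2) is $\rho(t)=P_t\rho_0$, where $P_t=\sum_{r\ge0}P_t^{(r)}$ and

$$P_t^{(0)}\pi_\psi=\pi_{S_t\psi},\qquad P_t^{(r+1)}\pi_\psi=\int_0^t\sum_jP^{(r)}_{t-s}\,\pi_{L_jS_s\psi}\,ds.\tag{2.4}$$

This is Davies' minimal semigroup. We use two standard facts about it [Da], [Fa, Ch. 3]. First, $P_t$ is a strongly continuous semigroup of completely positive, trace non-increasing maps on the trace class. Second, if $P_t$ preserves the trace, then the span of the $\pi_\psi$, $\psi\in D(G)$, is a core for its generator, which acts there by (2.2). In that case, for bounded self-adjoint $A,A'$,

$$\mathcal F_A(\psi)=\langle\psi,A'\psi\rangle\ \text{ on }C_c^\infty\quad\Longrightarrow\quad\frac d{dt}\operatorname{Tr}(AP_t\rho)=\operatorname{Tr}(A'P_t\rho).\tag{2.5}$$

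**Remark.** The thermal baths of quantum optics are included. They have Hamiltonian $H$ and jump operators $\sqrt{2\gamma_b(n_b+1)}\,\mathsf a_b$ and $\sqrt{2\gamma_bn_b}\,\mathsf a_b^*$, where $\mathsf a_b=(q_b+ip_b)/\sqrt{2\hbar}$ and $n_b>0$. The unitary substitution $p_b\mapsto p_b+\gamma_bq_b$ brings this model into the form (2.2), with (A1) satisfied and $U_b$ replaced by $U_b+\frac12\gamma_b^2|x_b|^2$.

## 3. Anharmonic potentials

We say that $f\in C^\infty(\mathbb R^d)$ has *order* $\ell\ge2$ if there is $f^\infty\in C^1(\mathbb R^d)$, positively homogeneous of degree $\ell$ and positive away from $0$, such that

$$\nabla f-\nabla f^\infty=o(|y|^{\ell-1}),\qquad\nabla^2f=o(|y|^\ell)\qquad(|y|\to\infty).$$

**(A3)** All $W_{uv}$ have the same order $k\ge2$, and the $W_{uv}^\infty$ are strictly convex. Each $U_v$ either vanishes or has an order $\ell_v\in[2,k]$. At least one $U_v$ does not vanish.

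Only the leading part of the interaction has to be convex, so multiple wells are allowed. The Fermi-Pasta-Ulam chain with fixed ends is an example with $k=4$.

From now on (A1)-(A3) are in force. Adding a constant, we assume $V\ge1$. Let $V_k$ be the sum of the terms $W^\infty_{uv}(x_u-x_v)$ and of those $U_v^\infty(x_v)$ with $\ell_v=k$. The potential $V$ is comparable to $1+\sum_{\mathcal E}|x_u-x_v|^k+\sum_{U_v\ne0}|x_v|^{\ell_v}$. Connectedness and Euler's identity, applied term by term, give

$$|x|^2+V_k+|x\cdot\nabla V|\le CV,\qquad x\cdot\nabla V\ge\tfrac12V+\tfrac14V_k-C,\tag{3.1}$$

$$|\nabla V|\le CV^{1-1/k},\qquad\nabla V-\nabla V_k=o(V^{1-1/k}),\qquad\nabla^2V=o(V).\tag{3.2}$$

### 3.1 A modified energy

The energy is dissipated only through $\xi_B=(\xi_b)_{b\in B}$. A correction linear in $\xi$ recovers all other variables.

**Proposition 3.1.** *There is a smooth vector field $a(x)=c_*x+a'(x)$, depending only on $V$ and $B$, with $|a'|\le CV^{1/k}$ and with all derivatives of positive order bounded, such that*

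$$\mathcal T(a\cdot\xi)\le-c\,h+C|\xi_B|^2+C\qquad\text{for some }c>0.\tag{3.3}$$

*Proof.* *Step 1: force balance.* The zero set $E$ of $V_k$ is $\{0\}$ if some $\ell_v=k$. Otherwise it is the space of common translations of all particles. In both cases $V_k$ is a function on $\mathbb R^n/E$, and $V_k^{1/k}$ is comparable to a norm there.

Each $\nabla W^\infty_{uv}$ is a strictly monotone homeomorphism of $\mathbb R^d$. By (A2),

$$\nabla_{x_{v_i}}V_k(x)=-\nabla W^\infty_{u_iv_i}(x_{u_i}-x_{v_i})+\big(\text{a function of }x_v,\ v\in B_{i-1}\big).\tag{3.4}$$

Given $x_B$, we can therefore solve the equations

$$X_B=x_B,\qquad\nabla_{x_{v_i}}V_k(X)=0\quad(1\le i\le m)$$

successively and uniquely for $X_{u_1},\dots,X_{u_m}$. By uniqueness, $s(x)=x-X(x_B)$ is a continuous function on $\mathbb R^n/E$, positively homogeneous of degree one. In particular $|s|\le CV^{1/k}$.

*Step 2: a hierarchy.* For $1\le i\le m$ define

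$$f_{2i-1}=\xi_{u_i}\cdot\xi_{v_i}-s_{u_i}\cdot\nabla_{x_{v_i}}V_k,\qquad f_{2i}=|\xi_{u_i}|^2-s_{u_i}\cdot\nabla_{x_{u_i}}V_k,$$

and put $f_0=|\xi_B|^2$ and $f_{2m+1}=\frac14V_k-|\xi|^2$. In $(\mathbb R^n/E)\times\mathbb R^n$ consider the compact sets

$$Z_{-1}=\{|\xi|^2+V_k=1\},\qquad Z_0=Z_{-1}\cap\{\xi_B=0\},$$

$$Z_{2i-1}=Z_{2i-2}\cap\{s_{u_i}=0\},\qquad Z_{2i}=Z_{2i-1}\cap\{\xi_{u_i}=0\}.$$

For $0\le j\le2m$, the function $f_j$ is nonnegative on $Z_{j-1}$ and vanishes there exactly on $Z_j$. This is clear for even $j$. On $Z_{2i-2}$ we have $\xi_{v_i}=0$, and $x_v=X_v$ for $v\in B_{i-1}$. With $y=X_{u_i}-X_{v_i}$, formula (3.4) then gives

$$f_{2i-1}=s_{u_i}\cdot\big(\nabla W^\infty_{u_iv_i}(y+s_{u_i})-\nabla W^\infty_{u_iv_i}(y)\big),$$

and the claim follows from strict monotonicity. Also $f_{2m+1}>0$ on $Z_{2m}$, since $\xi=0$ there.

If a continuous function $F$ is positive on $Z_j$, compactness shows that $F+c_jf_j$ is positive on $Z_{j-1}$ for large $c_j$. Downward induction yields positive constants with $\sum c_jf_j\ge1$ on $Z_{-1}$. Every $f_j$ has degree $2k$ under $(x,\xi)\mapsto(\lambda^2x,\lambda^k\xi)$, so everywhere

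$$\sum_{j=0}^{2m+1}c_jf_j\ge|\xi|^2+V_k.\tag{3.5}$$

*Step 3: smoothing.* Fix $b\in B$ and $\delta\in(0,1)$. The function $X_{u_i}-x_b$ depends only on $x_B$ modulo $E$, and is continuous and homogeneous of degree one. Approximate it uniformly on the unit sphere by a smooth function, extend homogeneously, and cut off near the origin. This produces smooth functions $\tilde s_{u_i}=x_{u_i}-\tilde X_{u_i}(x_B)$, with all derivatives of positive order bounded, such that

$$|\tilde s_{u_i}-s_{u_i}|\le\delta V^{1/k}+C_\delta,\qquad|\mathcal T\tilde s_{u_i}-\xi_{u_i}|\le C_\delta|\xi_B|.$$

In the second estimate the large constant multiplies only the damped momenta. With $c_*=c_{2m+1}$, define

$$a\cdot\xi=c_*\,x\cdot\xi-\sum_{i=1}^m\tilde s_{u_i}\cdot(c_{2i-1}\xi_{v_i}+c_{2i}\xi_{u_i}).$$

By (3.1), $\mathcal T(x\cdot\xi)\le-f_{2m+1}-\frac12V+C$. Using (3.2) in the remaining terms, we find

$$\mathcal T(a\cdot\xi)\le-\sum_{j\ge1}c_jf_j-\tfrac12c_*V+C\delta V+C_\delta|\xi_B||\xi|+C_\delta,$$

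with $C$ independent of $\delta$. Choose $C\delta\le c_*/4$. Then (3.5) and Young's inequality give (3.3). ∎

The operator $H\ge1$ is essentially self-adjoint on $C_c^\infty$. Its form domain $\mathcal Q$ is compactly embedded in $\mathcal H$. For a positive self-adjoint $A$ we write $A[\psi]=\|A^{1/2}\psi\|^2\in[0,\infty]$. This functional is weakly lower semicontinuous on $\mathcal H$.

**Corollary 3.1.** *For small $\varepsilon>0$, the operator $\Phi=H+\varepsilon\,\mathrm{Op}(a\cdot\xi)$ is self-adjoint on $D(H)$ and satisfies $\frac12H\le\Phi\le2H$. There are $\kappa_0,K>0$ such that*

$$2\operatorname{Re}\langle G\psi,\Phi\psi\rangle+\sum_j\Phi[L_j\psi]\le-\kappa_0\Phi[\psi]+K\|\psi\|^2,\qquad\psi\in D(H).\tag{3.6}$$

*For fixed $\gamma_b$ and bounded diffusion constants, $\varepsilon,\kappa_0,K$ can be chosen independently of $\hbar\in(0,1]$.*

*Proof.* On $C_c^\infty$,

$$\|H\psi\|^2=\tfrac14\||p|^2\psi\|^2+\|V\psi\|^2+\|V^{1/2}p\psi\|^2-\tfrac{\hbar^2}2\langle\psi,\Delta V\psi\rangle.$$

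By (3.1) and (3.2), it follows that $\mathrm{Op}(a\cdot\xi)$ and all polynomials of degree at most two in $q,p$ are $H$-bounded. Hence so are $G$ and $G^*$. Moreover $|\langle\psi,\mathrm{Op}(a\cdot\xi)\psi\rangle|\le CH[\psi]$. The Kato-Rellich theorem gives the first claims, and $C_c^\infty$ is a core for $\Phi$.

For every $\eta>0$,

$$\mathcal Ah=\sum_b\big(dD^b_{pp}+D^b_{qq}\Delta_{x_b}V-2\gamma_b|\xi_b|^2\big)\le-2(\min_b\gamma_b)|\xi_B|^2+\eta h+C_\eta.$$

The bath terms in $\mathcal A(a\cdot\xi)$ are $O(V^{1/2}|\xi_B|+|\xi|+1)$. Thus (3.3) also holds for $\mathcal A$, with other constants. Choosing first $\varepsilon$ and then $\eta$ small, we obtain $\mathcal A\varphi\le-\kappa_0\varphi+K'$ for $\varphi=h+\varepsilon a\cdot\xi$.

The nonnegative symbol $K'-\kappa_0\varphi-\mathcal A\varphi$ has degree two in $\xi$, and its quadratic coefficients have bounded derivatives. Lemma 2.1 gives (3.6) on $C_c^\infty$, with $K=K'+C\hbar^2$. Lower semicontinuity extends it to $D(H)$. All these bounds are uniform in the stated sense. ∎

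### 3.2 Mild solutions

**Proposition 3.2.** *The closure of $G$ generates a contraction semigroup. The maps $P_t$ preserve the trace, and for every state $\rho$*

$$\operatorname{Tr}(\Phi P_t\rho)\le e^{-\kappa_0t}\operatorname{Tr}(\Phi\rho)+\frac K{\kappa_0}(1-e^{-\kappa_0t}).\tag{3.7}$$

*Proof.* For $\nu>0$ consider the dissipative operator $G_\nu=G-\nu\Phi$ on $D(H)$. If $f=(1-G_\nu)\psi$, then $\|\psi\|\le\|f\|$, and (3.6) gives

$$\Phi[\psi]+\nu\|\Phi\psi\|^2\le\operatorname{Re}\langle f,\Phi\psi\rangle+\tfrac K2\|f\|^2.$$

Hence $\|\Phi\psi\|\le C_\nu\|f\|$, locally uniformly in $\nu>0$. For large $\nu$, the map $1-G_\nu:D(H)\to\mathcal H$ is invertible by a Neumann series. By the method of continuity it is invertible for all $\nu>0$.

If $f\in\mathcal Q$, the same inequality bounds $\nu\|\Phi\psi\|^2$ independently of $\nu$. Then $(1-G)\psi=f-\nu\Phi\psi\to f$ as $\nu\to0$, so $1-G$ has dense range. The Lumer-Phillips theorem provides $S_t$. The Trotter-Kato theorem shows that $e^{tG_\nu}\to S_t$ strongly.

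We claim that for $\psi\in\mathcal Q$

$$e^{\kappa_0t}\Phi[S_t\psi]+\int_0^te^{\kappa_0s}\sum_j\Phi[L_jS_s\psi]\,ds\le\Phi[\psi]+K\int_0^te^{\kappa_0s}\|S_s\psi\|^2ds.\tag{3.8}$$

Take $\psi_\nu\in D(H)$ converging to $\psi$ in $\mathcal Q$. For the trajectory $e^{sG_\nu}\psi_\nu$, the inequality follows by differentiation from (3.6). These trajectories are bounded in $\mathcal Q$, so $L_je^{sG_\nu}\psi_\nu\rightharpoonup L_jS_s\psi$. Lower semicontinuity and Fatou's lemma give (3.8).

Next we show by induction on $N$ that

$$e^{\kappa_0t}\sum_{r\le N}\operatorname{Tr}(\Phi P_t^{(r)}\pi_\psi)\le\Phi[\psi]+K\|\psi\|^2\int_0^te^{\kappa_0\tau}d\tau.$$

The case $N=0$ is contained in (3.8). Inserting the bound for $N$ into (2.4) and using (3.8), we estimate the left side for $N+1$ by

$$\Phi[\psi]+K\int_0^te^{\kappa_0\tau}\Big(\|S_\tau\psi\|^2+\int_0^\tau\sum_j\|L_jS_s\psi\|^2ds\Big)d\tau.$$

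The bracket equals $\|\psi\|^2$ by (2.3). This proves (3.7).

Finally let $\Gamma=\sum L_j^*L_j$, so that $\Gamma\le C\Phi$ as forms. Induction using (2.3) and (2.4) gives

$$\|\psi\|^2-\sum_{r\le N}\operatorname{Tr}P_t^{(r)}\pi_\psi=\int_0^t\operatorname{Tr}(\Gamma P_s^{(N)}\pi_\psi)\,ds.$$

For $\psi\in\mathcal Q$ the right side is summable in $N$ by (3.7), so it tends to zero. By density, $P_t$ preserves the trace. ∎

### 3.3 Strict positivity

We begin with an inequality of Cameron-Martin type. Write $L(z)=\sum z_jL_j$ for complex $z_j$.

**Lemma 3.1.** *The operator $G+L(z)$ on $D(G)$ generates a strongly continuous semigroup and has $C_c^\infty$ as a core. For small $t\ge0$, depending only on $z$,*

$$\pi_{e^{t(G+L(z))}\psi}\le e^{|z|^2t}P_t\pi_\psi,\qquad\psi\in\mathcal H.$$

*Proof.* Since $\mathcal F_1=0$, the operator $L(z)$ is $G$-bounded with relative bound zero. By (2.3), $\int_0^t\|L(z)S_s\psi\|ds\le|z|\sqrt t\,\|\psi\|$, and the constant is less than one for small $t$. These are the hypotheses of the Miyadera-Voigt theorem [EN, III.3.14-16]. It shows that $G+L(z)$ is a generator whose semigroup, for small $t$, equals $\sum_rS_t^{(r)}$, where

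$$S_t^{(0)}=S_t,\qquad S_t^{(r+1)}\psi=\int_0^tS^{(r)}_{t-s}L(z)S_s\psi\,ds.$$

Compare this with (2.4). Induction and the Cauchy-Schwarz inequality in $(j,s)$ give, for every $\chi$,

$$|\langle\chi,S_t^{(r)}\psi\rangle|^2\le\frac{(|z|^2t)^r}{r!}\langle\chi,(P_t^{(r)}\pi_\psi)\chi\rangle.$$

The Cauchy-Schwarz inequality in $r$ completes the proof. ∎

**Proposition 3.3.** *For every state $\rho$ and every $t>0$, the operator $P_t\rho$ has trivial kernel.*

*Proof.* Fix a unit vector $\chi$ and consider the closed subspaces

$$N_t=\{\psi:\langle\chi,(P_t\pi_\psi)\chi\rangle=0\}=\ker P_t^*(\pi_\chi),\qquad t>0.$$

By strong continuity, the set $\{(t,\psi):\psi\in N_t\}$ is closed in $(0,\infty)\times\mathcal H$.

Call a semigroup $T_s$, and also its generator, *admissible* if $T_sN_{t+s}\subset N_t$ for all $t>0$, $s\ge0$. By Lemma 3.1 and the semigroup law, every $G+L(z)$ is admissible. Call a unitary operator *free* if it maps each $N_t$ onto itself. Admissibility is preserved when a generator is shifted by a constant or conjugated by a free unitary.

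We shall use the following limit principle. Let $Z_\lambda$ be admissible generators of contraction semigroups, and let $\epsilon_\lambda\downarrow0$. Suppose that $\epsilon_\lambda Z_\lambda\to iR$ on $C_c^\infty$, where $R$ is a real linear combination of $q$ and $p$. Then

$$e^{iR}N_t\subset N_t.\tag{3.9}$$

Indeed, if $\psi\in N_t$, then $e^{\epsilon_\lambda Z_\lambda}\psi\in N_{t-\epsilon_\lambda}$, and these vectors converge to $e^{iR}\psi$ by the Trotter-Kato theorem.

We show by induction on $i$ that all Weyl operators of the sites in $B_i$ are free. If $R$ involves only sites of $B_0=B$, then $i\lambda R$ has the form $L(z)$. We apply (3.9) with $Z_\lambda=G\pm i\lambda R$ and $\epsilon_\lambda=1/\lambda$.

Assume the claim for $B_{i-1}$, and write $u=u_i$, $v=v_i$ and $G=G_0-\frac i\hbar V$. For $\theta\in\mathbb R^d$, let $\hat\theta\in\mathbb R^n$ have component $\theta$ at $v$ and $0$ elsewhere. Translation by $\lambda\hat\theta$ is free. It changes the quadratic operator $G_0$ by a constant and a term $L(z)$, since $G_0$ contains $q_v$ only if $v\in B$. Conjugating $G-L(z)$ by this translation and adding a constant, we find that

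$$Z_\lambda=G_0-\tfrac i\hbar\big(V(q+\lambda\hat\theta)-V(\lambda\hat\theta)\big)$$

is an admissible generator. It is dissipative on its core $C_c^\infty$, so it generates contractions. By (3.2),

$$\lambda^{1-k}Z_\lambda\to-\tfrac i\hbar\nabla V_k(\hat\theta)\cdot q\qquad\text{on }C_c^\infty.$$

This linear form involves only $v$ and its neighbors, all of which except $u$ lie in $B_{i-1}$. The $u$-component of $\nabla V_k(\hat\theta)$ is $\nabla W_{uv}^\infty(-\theta)$, which takes every value in $\mathbb R^d$. By (3.9) and the induction hypothesis, all operators $e^{i\eta\cdot q_u}$ are free.

Now conjugate $G$ by $e^{i\lambda\theta\cdot q_u/\hbar}$. Since $u\notin B$, the result is $G-\frac i\hbar\lambda\theta\cdot p_u$ up to a constant. By (3.9) with $\epsilon_\lambda=1/\lambda$, the translations of $x_u$ are free as well. This closes the induction.

The Weyl operators act irreducibly, so each $N_t$ is $\{0\}$ or $\mathcal H$. Suppose that $(P_T\rho)\chi=0$. For $0<t<T$, the range of the state $P_{T-t}\rho$ lies in $N_t$, and hence $N_t=\mathcal H$. Thus $\langle\chi,(P_t\pi_\chi)\chi\rangle=0$ for all small $t>0$, which contradicts strong continuity. ∎

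## 4. Long time behavior

### 4.1 Exponential decay towards the steady state

The positive part of a difference of two states may have more energy than the states themselves. We therefore optimize over all splittings. For self-adjoint trace-class $\sigma$ and $\beta>0$, set

$$\|\sigma\|_*=\inf\big\{\operatorname{Tr}\big((1+\beta\Phi)(\sigma^++\sigma^-)\big):\ \sigma=\sigma^+-\sigma^-,\ \sigma^\pm\ge0\big\}.$$

When this is finite,

$$\|\sigma\|_1\le\|H^{1/2}\sigma H^{1/2}\|_1\le2\beta^{-1}\|\sigma\|_*.\tag{4.1}$$

**Lemma 4.1.** *There are $\beta,\kappa>0$ such that $\|P_1\sigma\|_*\le e^{-\kappa}\|\sigma\|_*$ whenever $\operatorname{Tr}\sigma=0$.*

*Proof.* In any splitting, $\sigma^+$ and $\sigma^-$ have the same trace. It therefore suffices to take states $\rho_1,\rho_2$ with $\mathsf E=\operatorname{Tr}\Phi(\rho_1+\rho_2)<\infty$, to put $\sigma_i=P_1\rho_i$, and to prove

$$\|\sigma_1-\sigma_2\|_*\le e^{-\kappa}(2+\beta\mathsf E).$$

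Let $\vartheta=e^{-\kappa_0}$ and $R=4K/(1-\vartheta)$. By (3.7), $\operatorname{Tr}\Phi(\sigma_1+\sigma_2)\le\vartheta\mathsf E+2K$.

First let $\mathsf E\le R$, so that $\operatorname{Tr}\Phi\sigma_i\le R$. Such pairs $(\rho_1,\rho_2)$ form a compact set in trace norm, because $\Phi$ has compact resolvent. Two states at distance $2$ have orthogonal supports, which Proposition 3.3 excludes for $\sigma_1,\sigma_2$. Hence there is $\delta\in(0,\frac14)$, the same for all these pairs, with

$$\|\sigma_1-\sigma_2\|_1\le2-10\delta^2.$$

Let $\Pi$ be the spectral projection of $\Phi$ for $[0,R\delta^{-4}]$, and let $A=\delta\Pi+\delta^{-1}\Pi^\perp$. Then

$$\sigma_i=\Pi\sigma_i\Pi+A\sigma_iA-\big(\delta^2\Pi\sigma_i\Pi+(\delta^{-2}-1)\Pi^\perp\sigma_i\Pi^\perp\big).$$

Since $\operatorname{Tr}\Pi^\perp\sigma_i\le\delta^4$, both $A\sigma_iA$ and the bracket are positive operators with trace at most $2\delta^2$. Their $\Phi$-expectations are at most $R\delta^{-2}$. Splitting $\Pi(\sigma_1-\sigma_2)\Pi$ into its spectral positive and negative parts, we obtain

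$$\|\sigma_1-\sigma_2\|_*\le2-2\delta^2+\beta(2R\delta^{-4}+4R\delta^{-2}).$$

We fix $\beta$ so small that the right side is at most $2-\delta^2$. This is at most $(1-\delta^2/2)(2+\beta\mathsf E)$.

Now let $\mathsf E>R$. With $\vartheta'=(1+\vartheta)/2<1$, the splitting $\sigma_1-\sigma_2$ itself gives

$$\|\sigma_1-\sigma_2\|_*\le2+\beta\vartheta'\mathsf E\le\frac{2+\beta\vartheta'R}{2+\beta R}\,(2+\beta\mathsf E).\qquad∎$$

This leads to our main result.

**Theorem 4.1.** *Assume (A1)-(A3) and let $\hbar>0$. Then equation (2.2) has exactly one steady state $\rho_\infty$. It has trivial kernel and finite energy. Moreover:*

1. *There are $C,\kappa>0$ such that every state $\rho_0$ of finite energy satisfies*
$$\|H^{1/2}(\rho(t)-\rho_\infty)H^{1/2}\|_1\le Ce^{-\kappa t}\operatorname{Tr}(H\rho_0),\qquad t\ge0.$$
*The same bound holds for $\|\rho(t)-\rho_\infty\|_1$, and for $\|w(t)-w_\infty\|_{L^p}$ with $2\le p\le\infty$.*
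2. *For every state $\rho_0$, we have $\rho(t)\to\rho_\infty$ in trace norm.*

*Proof.* By (3.7), the maps $P_s$ are uniformly bounded for $\|\cdot\|_*$. Lemma 4.1 therefore gives, for states of finite energy,

$$\|P_t(\rho_0-\rho_0')\|_*\le Ce^{-\kappa t}\operatorname{Tr}H(\rho_0+\rho_0').\tag{4.2}$$

Take $\rho_0'=P_s\rho_0$, whose energy is bounded uniformly in $s$. Then (4.1) shows that $P_t\rho_0$ is Cauchy in trace norm. Its limit $\rho_\infty$ is a steady state. By (3.7) and lower semicontinuity,

$$\operatorname{Tr}(H\rho_\infty)\le2K/\kappa_0.\tag{4.3}$$

Its kernel is trivial by Proposition 3.3.

Claim 1 follows from (4.1) and (4.2) with $\rho_0'=\rho_\infty$, because the Wigner transform maps the trace class boundedly into $L^2\cap L^\infty$. States of finite energy are dense and $P_t$ is a contraction. This gives claim 2, and with it uniqueness. ∎

### 4.2 Heat currents and the classical limit

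For a bounded form $A$ on $\mathcal Q$, write $\langle A\rangle=\operatorname{Tr}(A\rho_\infty)$. The formula for $\mathcal Ah$ identifies the stationary energy flow from bath $b$ into the network as

$$J_b=dD^b_{pp}+D^b_{qq}\langle\Delta_{x_b}V\rangle-2\gamma_b\langle|p_b|^2\rangle.\tag{4.4}$$

By Theorem 4.1, the time-dependent flows of any finite-energy solution converge exponentially to these values.

**Lemma 4.2.** *Let $a$ have the form and the bounds stated in Proposition 3.1, and let $g$ be a real quadratic form in $x$. Then $\langle\mathrm{Op}(\mathcal A\varphi)\rangle=0$ for $\varphi=h$ and for $\varphi=a\cdot\xi+g$.*

*Proof.* By linearity we may take $\varphi=h+\varepsilon(a\cdot\xi+g)$ with small $\varepsilon\ge0$. As before, $\Psi=\mathrm{Op}(\varphi)$ is self-adjoint on $D(H)$, has core $C_c^\infty$, and is comparable to $H$. By (3.1) and (3.2), both $\mathrm{Op}(\mathcal A\varphi)$ and $[\Psi,L_j]$ are bounded from $\mathcal Q$ to its dual $\mathcal Q^*$.

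Let $R_\nu=(1+\nu\Psi)^{-1}$. For $\psi$ in the dense set $(1+\nu\Psi)C_c^\infty$, we commute $L_j$ with $1+\nu\Psi$ and use $G+G^*=-\sum L_j^*L_j$. Together with Lemma 2.1, this gives

$$\nu^{-1}\mathcal F_{R_\nu}(\psi)=-\langle R_\nu\psi,\mathrm{Op}(\mathcal A\varphi)R_\nu\psi\rangle+\sum_j\|\nu^{1/2}R_\nu^{1/2}[\Psi,L_j]R_\nu\psi\|^2.$$

Both sides are bounded forms on $\mathcal H$. For the left side, this holds because $G^*R_\nu$ and $R_\nu^{1/2}L_j$ are bounded. By (2.5), the right side has expectation zero in $\rho_\infty$.

As $\nu\to0$, we have $R_\nu\to1$ strongly on $\mathcal Q$, and $\nu^{1/2}R_\nu^{1/2}\to0$ strongly from $\mathcal Q^*$ to $\mathcal H$, with uniform bounds. The claim follows from (4.3) and dominated convergence. ∎

**Corollary 4.1.**

1. *We have $\sum_bJ_b=0$.*
2. *Let $k>2$, and suppose that $B'=B\setminus\{b_0\}$ also satisfies (A2), as for a chain between two baths. Fix $\hbar$ and the $\gamma_b$, and let all diffusion constants other than $D=D^{b_0}_{pp}$ stay bounded. Then there are $c,C>0$, independent of $D$, with*
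$$cD-C\le J_{b_0}\le C(D+1).$$

Thus a sufficiently hot bath drives a heat current comparable to its temperature through the network.

*Proof.* Claim 1 is Lemma 4.2 with $\varphi=h$.

For claim 2, take $a$ from Proposition 3.1 applied to $B'$, and put $\varphi=a\cdot\xi+c_*\gamma_{b_0}|x_{b_0}|^2$. The constant $D$ does not occur in $\mathcal A\varphi$. The quadratic term cancels the friction term $-2\gamma_{b_0}c_*x_{b_0}\cdot\xi_{b_0}$. The remaining friction at $b_0$ is $O(V^{1/k}|\xi|)=o(h)$. Hence $\mathcal A\varphi\le-ch+C|\xi_{B'}|^2+C$, and Lemmas 2.1 and 4.2 yield

$$\langle H\rangle\le C\langle|p_{B'}|^2\rangle+C.$$

Since $\nabla^2V=o(V)$, claim 1 now gives $J_{b_0}=-\sum_{b\in B'}J_b\ge c\langle H\rangle-C$. On the other hand, (4.4) gives, for any $\eta>0$,

$$dD-C\langle H\rangle\le J_{b_0}\le dD+\eta\langle H\rangle+C_\eta.$$

Eliminating $\langle H\rangle$, with $\eta$ small, proves both bounds. ∎

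**Corollary 4.2.** *Let the potentials be polynomials. Fix $\gamma_b$ and $D^b_{pp}$, and let $D^b_{qq},D^b_{pq}\to0$ as $\hbar\to0$, subject to (A1). Then $w_\infty$ converges in $\mathcal S'$ to the unique invariant probability measure of the classical Langevin network. Each $J_b$ converges to the corresponding classical heat current.*

*Proof.* The bound (4.3) is uniform in $\hbar\le1$. By [LP], along subsequences the Wigner functions and the nonnegative Husimi functions converge to a common limit $\mu$. The energy bound makes $\mu$ a probability measure with finite second moments.

Let $\mathcal A_0$ be $\mathcal A$ with $D^b_{qq}=D^b_{pq}=0$, and let $\varphi\in C_c^\infty(\mathbb R^{2n})$ be real. Since $V$ is a polynomial, the symbol of $\mathcal F_{\mathrm{Op}(\varphi)}$ is a finite sum which converges to $\mathcal A_0\varphi$ in $C_c^\infty$. So (2.5) gives $\int\mathcal A_0\varphi\,d\mu=0$. The Langevin diffusion does not explode, because $\mathcal A_0h\le C$. By Echeverría's theorem [EK, Theorem 4.9.17], $\mu$ is invariant for it.

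By [CEHR], this diffusion has at most one invariant probability measure provided that (A2) holds, $h$ has compact level sets, $e^{-h}$ is integrable, and the derivatives $\partial^\alpha\nabla W_{uv}$, with $|\alpha|\ge1$ up to a fixed order, span $\mathbb R^d$ at every point. Here the derivatives with $|\alpha|=k-1$ already span, since $\nabla W_{uv}^\infty$ is onto. Hence the whole family converges.

Testing with cut-off functions of $h$ gives $\sum_b2\gamma_b\int|\xi_b|^2d\mu=\sum_bdD^b_{pp}$. By Corollary 4.1, this is also the limit of $\sum_b2\gamma_b\langle|p_b|^2\rangle$. Since $\liminf\langle|p_b|^2\rangle\ge\int|\xi_b|^2d\mu$ for each $b$, every term converges, and so does (4.4). ∎

**Remark.** Condition (A2) cannot simply be dropped. For three identical harmonic oscillators in a row, with a bath only at the middle one, the mode $x_1-x_3$ decouples and there are infinitely many steady states. If the pinning grows faster than the interaction, exponential convergence can fail already for classical chains [HM1]. That regime and the case of equality in (A1) are not treated here. Finally, the rate $\kappa$ comes from a compactness argument, so we obtain no information on its dependence on $\hbar$ or on the size of the network.
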